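\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\vm}{v_{\text{\o}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\lin}[1]{[\![#1]\!]}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title[The relativistic quantum Boltzmann equation at the critical regularity]{The relativistic quantum Boltzmann equation near equilibrium at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic Uehling--Uhlenbeck equation, critical regularity, Trudinger inequality, Bose--Einstein condensation}

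\begin{abstract}
Bae, Jang and Yun proved that the bounded equilibria of the relativistic quantum Boltzmann equation on the torus are asymptotically stable under perturbations that are small together with three space-time derivatives. We show that one space derivative suffices. For both bosons and fermions, a perturbation that is small in $H^1_xL^2_p$, with any exponential weight, generates a unique global solution, which relaxes exponentially. For bosons this regularity is optimal: for every $N<1$ there are smooth perturbations, arbitrarily small in $H^N_xL^2_p$, for which no solution exists beyond an arbitrarily short time. The gradient of the solution is controlled in $L^r_pL^2_x$ for $r<2$, and we prove that for bosons this estimate fails at $r=2$.
\end{abstract}
\maketitle

\section{Introduction}
We consider the relativistic quantum Boltzmann equation
\begin{equation}\label{eq}
\partial_tF+\hat p\cdot\nabla_xF=Q(F),\qquad F|_{t=0}=F_0,
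\end{equation}
for a distribution $F(t,x,p)$, where $x\in\T^3=(\R/2\pi\mathbb Z)^3$, $p\in\R^3$, $p^0=\sqrt{1+|p|^2}$ and $\hat p=p/p^0$. The collision operator is
\begin{multline*}
Q(F)=\int_{\R^3}dq\int_{\mathbb S^2}dw\ \vm\,\sigma(g,\theta)\big[F(p')F(q')(1+\tau F(p))(1+\tau F(q))\\
-F(p)F(q)(1+\tau F(p'))(1+\tau F(q'))\big].
\end{multline*}
Bosons correspond to $\tau=1$ and fermions to $\tau=-1$.

\subsection{Motivations and a brief history}
The equilibria of \eqref{eq} were studied by Escobedo, Mischler and Valle \cite{EMV}. Bae, Jang and Yun \cite{BJY} constructed global solutions near a bounded equilibrium, assuming that all space-time derivatives of the perturbation up to order $N\ge3$ are small in a weighted $L^2$ space. We ask for the smallest possible $N$. For bosons the question has a physical meaning, because the gas may condense where its density is large.

For the Newtonian quantum equation, Ouyang and Wu \cite{OW} proved stability with $N\ge8$, and Li \cite{Li} treated bounded data of large amplitude for soft potentials. For the relativistic non-quantum equation we refer to Glassey and Strauss \cite{GS}, Strain \cite{St} and Wang \cite{Wa}. Low regularity theories for the classical equation near a Maxwellian were developed in $L^\infty$ \cite{Gu}, in $L^r_vL^\infty_x$ \cite{Ni}, in $B^{3/2}_{2,1}$ \cite{DLX} and in the Wiener algebra \cite{DLSS}. All these results require boundedness in $x$, which in the Sobolev scale means $N>3/2$.

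The closest works below this exponent concern quadratic collision operators. Chen, Denlinger and Pavlovi\'c \cite{CDP} proved local well-posedness of the classical cutoff equation for $N>1$. Chen and Holmer \cite{CH} proved ill-posedness for $N<1$ when the kernel is constant. Recently Chen, Shen and Zhang \cite{CSZ} studied the Sobolev threshold between stability and instability of Maxwellians for classical hard spheres. Hu, Liu, Peng and Zhou \cite{HLPZ} solved the relativistic non-quantum equation near vacuum with critical Besov regularity in the transverse variables. To our knowledge, no stability result in $H^N_xL^2_p$ with $N\le3/2$ is available for \eqref{eq}.

Finite time condensation for the homogeneous isotropic Newtonian equation was proved by Escobedo and Vel\'azquez \cite{EV} and by Lu \cite{Lu}. Cai and Lu \cite{CL} and Luo and Liu \cite{LL} treated cross sections that vanish at small relative momentum.

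\subsection{Notations and hypothesis on the collision kernel}
We write $\eps=p^0-1$ for the kinetic energy and use the Minkowski metric of signature $(-,+,+,+)$. The relative momentum, the relative energy and the M\o ller velocity are given by
\[
g(p,q)^2=|p-q|^2-(p^0-q^0)^2,\qquad s=g^2+4\le4p^0q^0,\qquad \vm=\frac{g\sqrt s}{p^0q^0}.
\]
A collision conserves $p^\mu+q^\mu$. In the center-of-momentum frame, $w$ is the direction of $p'$ and $\theta$ is the scattering angle. With $\bar g=g(p,p')$ and $\tilde g=g(p,q')$ one has $g^2=\bar g^2+\tilde g^2$ and $\sin(\theta/2)=\bar g/g$. We use the cross section of \cite{BJY},
\[
\sigma(g,\theta)=g\sin\theta .
\]
We write $A\lesssim B$ for $A\le CB$. The letter $\kappa$ denotes a positive constant that may decrease from line to line.

\subsection{Global equilibria}
We fix
\[
m(p)=\frac1{e^{ap^0+c}-\tau},\qquad M=m+\tau m^2,
\]
where $a>0$, and $c>-a$ for bosons, $c\in\R$ for fermions. We call $F_0$ \emph{admissible} if $F_0\ge0$, if $F_0\le1$ in the fermionic case, and if
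\begin{equation}\label{mom}
\int_{\T^3\times\R^3}(F_0-m)\,(1,p,p^0)\,dxdp=0 .
\end{equation}

\subsection{Spaces}
For real $N\ge0$ and $b>0$ we put
\[
\|u\|_{N,b}=\|e^{bp^0}u\|_{L^2_pH^N_x}.
\]
The hypothesis of \cite{BJY} implies that $\|F_0-m\|_{3,a/2}$ is small.

Let $r_0\in(20/11,2)$ be the absolute constant of Lemma \ref{momentum}. We say that $u\in\mathcal X_T$ if
\[
e^{\kappa p^0}\esssup_{0\le t\le T}\,(|u|+|\nabla_xu|)(t,x+t\hat p,p)\in L^{\tilde r}_pL^2_x
\]
for some $\kappa>0$ and $\tilde r\in(r_0,2]$. A \emph{solution on $[0,T]$} is a real function $F\in m+\mathcal X_T$ that satisfies \eqref{eq} in integrated form along almost every characteristic. The estimates of Section \ref{sec:est} show that all terms are then integrable along almost every characteristic. If $\|u(0)\|_{1,\kappa}$ and $\int_0^T\|(\partial_t+\hat p\cdot\nabla_x)u\|_{1,\kappa}dt$ are finite, then $u\in\mathcal X_T$. Thus the solutions of \cite{BJY} are solutions in this sense.

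\subsection{Main results}
\begin{theorem}\label{main}
Let $\tau=\pm1$, $b>0$, $0<b_1<\min\{b,a/2\}$ and $r_0<r<2$. Put
\[
\tn u=\|e^{b_1p^0}u\|_{L^2_{x,p}}+\|e^{b_1p^0}\nabla_xu\|_{L^r_pL^2_x}.
\]
There are $\delta,\lambda,C>0$ such that, for every admissible $F_0$ with $\|F_0-m\|_{1,b}\le\delta$, equation \eqref{eq} has a unique global solution. It has the following properties.
\begin{enumerate}
\item $F(t)$ is admissible for all $t\ge0$.
\item $\tn{F(t)-m}\le Ce^{-\lambda t}\|F_0-m\|_{1,b}$.
\item Two such solutions satisfy $\tn{F(t)-\bar F(t)}\le Ce^{-\lambda t}\|F_0-\bar F_0\|_{1,b}$.
\item If $\|F_0-m\|_{N,b}<\infty$ for an integer $N\ge2$, however large this norm is, then
\[
\sup_{t\ge0}e^{\lambda t}\tn{\partial_x^\alpha(F(t)-m)}<\infty\qquad\text{for }|\alpha|\le N-1.
\]
\end{enumerate}
\end{theorem}

For bosons, the local density of such data may be unbounded. The next result shows that $N=1$ cannot be lowered, and that smallness cannot be dropped at $N=1$.

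\begin{theorem}\label{blow}
Let $\tau=1$ and $b>0$. For every small $\ell>0$ there is an admissible $F_0$ with $F_0-m\in C_c^\infty(\T^3\times\R^3)$ and
\[
\|F_0-m\|_{N,b}\le C\ell^{1-N}\qquad(0\le N\le1),
\]
such that \eqref{eq} has no solution on $[0,\ell]$. The constant $C$ does not depend on $\ell$.
\end{theorem}

The restriction $r<2$ is also necessary. In particular, the energy bound of \cite{BJY} does not extend to $H^1_xL^2_p$, although global existence does.

\begin{theorem}\label{infl}
Let $\tau=1$ and $b>0$. There are admissible data $F_0^n\in m+C_c^\infty$ with $\|F_0^n-m\|_{1,b}\to0$, and times $T_n\to0$, such that the solutions satisfy
\[
\frac{\|\nabla_xF^n(T_n)\|_{L^2(\T^3\times\{|p|\le1\})}}{\|F_0^n-m\|_{1,b}}\longrightarrow\infty .
\]
\end{theorem}

We do not claim that $N=1$ is optimal for fermions.

\subsection{Main difficulties and our strategy}
\subsubsection{Products of unbounded functions}
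Since $H^1(\T^3)$ is not an algebra, we use the fact that colliding particles move in different directions. As in the near-vacuum theory of Illner and Shinbrot \cite{IS}, we take the supremum in time along characteristics. A product of two transported functions is then controlled by the $L^2$ norm of one factor and the $L^2$ norms of the other factor on lines parallel to the relative velocity. Related bilinear estimates are used in \cite{CDP,HLPZ}.

\subsubsection{Failure of the trace inequality}
A function in $H^1$ need not have bounded $L^2$ norms on lines. We show that the supremum of these norms over all lines with a given direction satisfies an inequality of Trudinger type in the direction (Lemma \ref{line}). We keep all terms proportional to $F(p)$ in the propagator. They amplify the solution by a factor that is unbounded in $p$, but lies locally in $L^n_p$ with $n$ large. This is the reason for the loss from $L^2_p$ to $L^r_p$. The growth of the collision frequency is absorbed by a weight that decreases in time, a device also used in \cite{CDP}.

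\subsubsection{Recovery of the loss}
When one particle is at rest, the conservation laws become, after a change of variables, the incidence relation of the Radon transform. This transform improves integrability \cite{OS}. As a result the remaining collision terms map $L^r_p$ back to $L^2_p$, and the iteration closes.

\subsection{Outline of the paper}
Section \ref{sec:lin} contains the linearization, and Section \ref{sec:est} the estimates of the collision terms. Uniqueness and positivity are proved in Section \ref{sec:uniq}, and Theorem \ref{main} in Section \ref{sec:glob}. Theorems \ref{blow} and \ref{infl} are proved in Section \ref{sec:opt}.

\section{Linearization of the equation}\label{sec:lin}
We write $(p_1,p_2,p_3,p_4)=(p,q,p',q')$ and $F_i=F(p_i)$. The collision measure is (see \cite{St2})
\[
d\Sigma=\vm\sigma\,dp\,dq\,dw=2s\sigma\,\delta^{(4)}(p_1^\mu+p_2^\mu-p_3^\mu-p_4^\mu)\prod_{i=1}^4\frac{dp_i}{p_i^0}.
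\]
It is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. We disintegrate it as $d\Sigma=dp_1d\Sigma_1=dp_idp_jd\Sigma_{ij}$, and use the same subscripts for $d\tS=\sigma^{-1}d\Sigma$. Since $\vm\le4$, the masses of $\tS_{12}$ and $\tS_{34}$ are at most $16\pi$. We put
\[
P=p_1^0+p_2^0,\qquad E=\max\big\{\min(p_1^0,p_2^0),\min(p_3^0,p_4^0)\big\}.
\]
Thus two of the four particles have energy at most $E$.

\begin{lemma}\label{geom}
Let $\{i,j,k,l\}=\{1,2,3,4\}$.
\begin{enumerate}
\item $\sigma=2\bar g\tilde g/g\le2g(p_i,p_j)$. Hence $\sigma\le2|p_i-p_j|$, $\sigma\le4(p_i^0p_j^0)^{1/2}$ and $\sigma\le4E$.
\item $|\hat p_i-\hat p_j|\gtrsim\min\{1,\sigma\}(p_i^0)^{-2}$.
\item Let $\Delta=p_i+p_j$ if $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and $\Delta=p_i-p_j$ otherwise. Then
\[
d\tS_{ij}=\frac{2s}{p_i^0p_j^0|\Delta|}\,dp_k^0\,d\phi ,
\]
where $p_k^0$ runs over an interval and $\phi$ is the azimuth of $p_k$ around $\Delta$. Moreover $s\le4p_i^0p_j^0$ in the first case, and $s\le4p_i^0p_j^0p_k^0$ in both.
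\end{enumerate}
\end{lemma}
\begin{proof}
(1) The formula follows from $\sin(\theta/2)=\bar g/g$ and $\cos(\theta/2)=\tilde g/g$. Each $g(p_i,p_j)$ is one of $g,\bar g,\tilde g$.

(2) For any $p,q$ we have $s(p,q)\ge2q^0(p^0-|p|)\ge q^0/p^0$. Therefore
\[
|\hat p-\hat q|\ge\big(|\hat p-\hat q|^2-|\hat p\times\hat q|^2\big)^{1/2}=\frac{g\sqrt s}{2p^0q^0}\ge\frac{g}{2\sqrt s\,(p^0)^2},
\]
and we apply (1).

(3) Eliminate $p_l$ by conservation of momentum, and use spherical coordinates for $p_k$ with axis $\Delta$. This gives $dp_k/(p_k^0p_l^0)=dp_k^0dp_l^0d\phi/|\Delta|$. Conservation of energy removes $dp_l^0$. The last assertion follows from $s\le4\min\{p_1^0p_2^0,p_3^0p_4^0\}$.
\end{proof}

Let $F=m+u$. We have $Q(F)=\mathcal G(F)(1+\tau F)-\mathcal R(F)F$, where
\[
\mathcal G(F)=\int F_3F_4(1+\tau F_2)\,d\Sigma_1,\qquad\mathcal R(F)=\int F_2(1+\tau F_3)(1+\tau F_4)\,d\Sigma_1 .
\]
Since $Q(m)=0$, equation \eqref{eq} becomes
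\begin{equation}\label{pert}
(\partial_t+\hat p\cdot\nabla_x+\nu+\Lambda(u))u=Ku+\Gamma(u),
\end{equation}
with
\begin{align}
\nu+\Lambda(u)&=\mathcal R-\tau\mathcal G=\int\big[F_2+\tau(F_2F_3+F_2F_4-F_3F_4)\big]d\Sigma_1,\label{Lam}\\
Ku+\Gamma(u)&=\int\big[F_3F_4(1+\tau m_1+\tau F_2)-m_1F_2(1+\tau F_3+\tau F_4)\big]d\Sigma_1.\label{Gam}
\end{align}
Here $\nu$ does not depend on $u$, $K$ is linear, and $\Gamma$ collects the quadratic and cubic terms. We write $\Lambda(u)=\Lambda_1(u)+\Lambda_2(u,u)$, with $\Lambda_1$ linear and $\Lambda_2$ symmetric and bilinear. By Lemma \ref{geom}, $\Sigma_{12}$ has mass $\lesssim(p_1^0p_2^0)^{1/2}$ and $\int(m_2+m_4)d\Sigma_{13}\lesssim1$. Hence
\begin{equation}\label{Lam1}
|\Lambda_1(u)(p)|\lesssim\sqrt{p^0}\int\sqrt{q^0}\,|u(q)|\,dq .
\end{equation}

We use the following facts from \cite[Lemmas 2.2, 3.2 and 3.3]{BJY}. The function $\nu$ is comparable to $\sqrt{p^0}$. On $L^2(dp/M)$ the operator $K$ is bounded, and $L=\nu-K$ is self-adjoint with kernel spanned by $M,pM,p^0M$. If $\mathbf P$ is the orthogonal projection onto this kernel, then $\langle Lu,u\rangle\gtrsim\|u-\mathbf Pu\|^2$.

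Let $H=L^2(dxdp/M)$, and let $\Pi u$ be the average of $\mathbf Pu$ in $x$. Condition \eqref{mom} says that $\Pi u_0=0$.

\begin{lemma}\label{decay}
There is $\lambda_0>0$ such that $\|e^{-t(\hat p\cdot\nabla_x+L+\Pi)}\|_{H\to H}\lesssim e^{-\lambda_0t}$.
\end{lemma}
\begin{proof}
The semigroup is contractive. By the Gearhart--Pr\"uss theorem \cite{Pr}, it suffices to bound the resolvent uniformly in $\operatorname{Re}z>0$ and in the Fourier mode $\xi\in\mathbb Z^3$. For $\xi=0$ this follows from $L+\mathbf P\gtrsim1$.

For $\xi\ne0$ put $D=z+i\xi\cdot\hat p$ and $\mu=|z|+|\xi|\ge1$, and let $(D+L)u=S$. Then $\|u-\mathbf Pu\|^2\lesssim\|S\|\|u\|$. By homogeneity and compactness in finite dimension, $\|D\mathbf Pu\|\gtrsim\mu\|\mathbf Pu\|$. Also $\|L(D\mathbf Pu)\|\lesssim\mu\|\mathbf Pu\|$. Pairing the equation with $\mu^{-2}D\mathbf Pu$ therefore gives $\|\mathbf Pu\|\lesssim\|u-\mathbf Pu\|+\|S\|$. Hence $\|u\|\lesssim\|S\|$.
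\end{proof}

From now on we fix $\lambda=\frac12\min\{\lambda_0,\inf\nu\}$.

\section{Estimates of the collision terms}\label{sec:est}
\subsection{Estimates in the momentum variable}
\begin{lemma}\label{momentum}
There is an absolute constant $r_0\in(20/11,2)$ such that, for all $\kappa>0$, all $r_i\in[r_0,2]$ and all $f_i\ge0$,
\begin{gather}
\int P^{7/8}e^{-\kappa\sqrt E}\prod_{i=1}^4f_i(p_i)\,d\tS\le C_\kappa\prod_{i=1}^4\|f_i\|_{r_i},\label{four}\\
\sup_{p_1}\int e^{-\kappa(p_i^0+p_j^0)}f_i(p_i)f_j(p_j)\,d\tS_1\le C_\kappa\|f_i\|_{r_i}\|f_j\|_{r_j}\qquad(2\le i<j\le4).\label{two}
\end{gather}
\end{lemma}
\begin{proof}
\textbf{(1) Gain of integrability.} We claim that, with an absolute exponent $C$,
\begin{equation}\label{crude}
\int_{P\le R}f_if_j\,d\tS_1\lesssim R^C\|f_i\|_{5/3}\|f_j\|_{5/3}.
\end{equation}
By symmetry we may take the indices to be $3$ and $j\in\{2,4\}$. A Lorentz transform reduces the claim to $p_1=0$ and to functions supported in $p^0\le2R^2$, at the cost of a power of $R$. Put $n_2=\eps_2+2$ and $n_4=\eps_4$. The mass shell condition for the remaining particle gives
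\[
d\tS_1\le2s\,\delta(p_3\cdot p_j-\eps_3n_j)\frac{dp_3dp_j}{p_3^0p_j^0}.
\]
The map $p_j\mapsto y=p_j/n_j$ is injective, and $dy=dp_j/(p_j^0n_j^3)$. With $h(y)=n_j^2f_j(p_j)$, it remains to estimate
\[
\iint f_3(p)h(y)\,\delta(p\cdot y-\eps(p))\,dpdy\le\frac1{2\pi}\int_\R\Big|\iint f_3(p)e^{-it\eps(p)}h(y)e^{itp\cdot y}dpdy\Big|dt .
\]
This inequality follows by approximating $\delta$ with Gaussians. By the Hausdorff--Young inequality, the inner integral is $\lesssim|t|^{-3(1-1/\rho)}\|f_3\|_\rho\|h\|_\rho$ for $1\le\rho\le2$. We take $\rho=10/7$ for $|t|\le1$ and $\rho=5/3$ for $|t|>1$. The resulting powers $|t|^{-9/10}$ and $|t|^{-6/5}$ are integrable. In both cases
\[
\|h\|_\rho\le\|n_j^{2-3/\rho}f_j\|_\rho\lesssim R^C\|f_j\|_{5/3},
\]
because $\eps^{-1/10}\in L^{10}_{\rm loc}(\R^3)$. This proves \eqref{crude}.

The Cauchy--Schwarz inequality and \eqref{crude} give
\[
\int_{P\le R}\prod f_i\,d\tS\le\prod_{k=1,2}\Big(\int_{P\le R}f_k^2f_3f_4\,d\tS\Big)^{1/2}\lesssim R^C\|f_1\|_2\|f_2\|_2\|f_3\|_{5/3}\|f_4\|_{5/3}.
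\]
Exchanging $(1,2)$ with $(3,4)$ and interpolating, we obtain the same bound with all exponents equal to $20/11$. By H\"older's inequality, this bound and \eqref{crude} hold for arbitrary exponents in $[20/11,2]$, with a larger $C$.

\textbf{(2) Gain of decay.} By Lemma \ref{geom}(3),
\[
\int e^{-\kappa\sqrt E}d\tS_{12}\lesssim\min\Big\{|p_1+p_2|^{-1},\,e^{-\kappa\sqrt{\min(p_1^0,p_2^0)}}\Big\}\lesssim P^{-1},
\]
since $P\le|p_1+p_2|+2\min(p_1^0,p_2^0)$. The same holds for $\tS_{34}$. Applying the Cauchy--Schwarz inequality to $f_1f_2$ and $f_3f_4$, we get
\[
\int_{R/2<P\le R}e^{-\kappa\sqrt E}\prod f_i\,d\tS\lesssim R^{-1}\prod\|f_i\|_2 .
\]
Interpolation with step (1) gives the bound $R^{-15/16}\prod\|f_i\|_{r_i}$ if $r_0$ is close to $2$. Summing over dyadic $R$ proves \eqref{four}.

In \eqref{two}, the region $P\le10(p_i^0+p_j^0)$ is handled by step (1) and the exponential factor. Outside this region we may assume $(i,j)=(2,3)$, and then $|p_1+p_2|\gtrsim P$ and $|p_1-p_3|\gtrsim P$. On the part where $R/2<P\le R$, Lemma \ref{geom}(3) bounds both $\int e^{-\kappa p_3^0}d\tS_{12}$ and $\int e^{-\kappa p_2^0}d\tS_{13}$ by $C_\kappa/R$. This part therefore contributes $\lesssim R^{-1}\|f_2\|_2\|f_3\|_2$. We interpolate and sum as before.
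\end{proof}

\subsection{Estimates on lines}
For a function $h$ on $\T^3$, $\omega\in\mathbb S^2$, $0<\eta\le1$ and $0<|V|\le2$, define
\begin{gather*}
\cM_\eta h(\omega)=\esssup_x\Big(\int_0^{2\eta}|h(x+\rho\omega)|^2d\rho\Big)^{1/2},\qquad[h]_\eta=\sup_{n\ge2}n^{-1/2}\|\cM_\eta h\|_{L^n(\mathbb S^2)},\\
Z_Vh(x)=\Big(|V|\int_0^\infty e^{-\lambda t}|h(x+tV)|^2dt\Big)^{1/2}.
\end{gather*}
We extend $\cM_\eta h$ to $\R^3\setminus\{0\}$ as a homogeneous function of degree zero.

\begin{lemma}\label{line}
Let $h\in H^1(\T^3)$.
\begin{enumerate}
\item $[h]_1\lesssim\|h\|_{H^1}$, and $[h]_\eta\to0$ as $\eta\to0$.
\item $\|Z_Vh\|_{L^\infty_x}\lesssim\cM_1h(V)$, and $\|Z_Vh\|_{L^n_x}\lesssim\sqrt n\,\|h\|_{H^1}$ for $n\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying the periodic extension by a cutoff, we may work in $H^1(\R^3)$. Write $\xi=\xi_\parallel\omega+\xi_\perp$. Plancherel's theorem in one variable gives
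\begin{equation}\label{planch}
\cM_1h(\omega)^2\lesssim\int_\R\Big(\int_{\R^2}|\widehat h(\xi)|\,d\xi_\perp\Big)^2d\xi_\parallel .
\end{equation}
Since $\int|\xi|^{-2-1/n}d\xi_\perp=2\pi n|\xi_\parallel|^{-1/n}$, the Cauchy--Schwarz inequality yields
\[
\cM_1h(\omega)^2\lesssim n\int|\xi|^2|\widehat h(\xi)|^2\Big(\frac{|\xi|}{|\xi\cdot\omega|}\Big)^{1/n}d\xi .
\]
The last factor is bounded in $L^{n/2}(d\omega)$, uniformly in $\xi$ and $n\ge2$. Minkowski's inequality proves $[h]_1\lesssim\|h\|_{H^1}$. For bounded $h$ we have $[h]_\eta\lesssim\sqrt\eta\|h\|_\infty$, so the limit follows by density.

For (2), put $\omega=V/|V|$. Then
\[
Z_Vh(x)^2\le\sum_{k\ge0}e^{-\lambda k}\int_0^2|h(x+kV+\rho\omega)|^2d\rho ,
\]
which gives the first bound. The function $y\mapsto\|h\|_{L^2(y+\R\omega)}$ has norm $\lesssim\|h\|_{H^1}$ in $H^1(\omega^\perp)$. The second bound therefore follows from Trudinger's inequality $\|\varphi\|_{L^n(\R^2)}\lesssim\sqrt n\|\varphi\|_{H^1(\R^2)}$ \cite{Tr}.
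\end{proof}

\begin{lemma}\label{tri}
Let $|V_k|\le1$ and $\{i,j,l\}=\{2,3,4\}$. If $V_1\ne V_j$ and $V_i\ne V_l$, then
\[
\Big\|\int_0^\infty e^{-\lambda t}\prod_{k=2}^4|h_k(x+t(V_1-V_k))|\,dt\Big\|_{L^2_x}\lesssim\|h_i\|_2\,\frac{\cM_1h_j(V_1-V_j)}{|V_1-V_j|^{1/2}}\,\frac{\cM_1h_l(V_i-V_l)}{|V_i-V_l|^{1/2}} .
\]
\end{lemma}
\begin{proof}
Separate $h_j$ by the Cauchy--Schwarz inequality in $t$, and bound it by Lemma \ref{line}(2). After the substitution $y=x+t(V_1-V_i)$, the square of the remaining factor is
\[
\int|h_i(y)|^2\int_0^\infty e^{-\lambda t}|h_l(y+t(V_i-V_l))|^2dt\,dy .
\]
We apply Lemma \ref{line}(2) once more.
\end{proof}

\subsection{Estimates of $K$ and $\Gamma$}
Fix $r\in(r_0,2)$ and $0<b_1<b_2<\min\{b,a/2\}$. Functions are allowed to be complex. Put
\[
W(t,p)=\exp\Big(\big(b_1+(b_2-b_1)e^{-\lambda t}\big)p^0+\sqrt{p^0}\Big),\qquad u^\sharp(t,x,p)=e^{\lambda t}W(t,p)\,u(t,x+t\hat p,p).
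\]
For a solution $u$ and a source $S$ we use the functions of $(x,p)$
\[
u^*=\Big(\sum_{k\ge0}\esssup_{k\le t\le k+1}|u^\sharp|^2\Big)^{1/2},\qquad S_*=\Big(\sum_{k\ge0}\Big(\int_k^{k+1}|S^\sharp|\,dt\Big)^2\Big)^{1/2},
\]
and the norms
\[
\|u\|_X=\|u^*\|_{L^r_pL^2_x},\qquad\|S\|_Y=\|(p^0)^{3/4}S_*\|_{L^2_{x,p}},\qquad\|u\|_Z=\big\|[u^*(\cdot,p)]_1\big\|_{L^r_p}.
\]
We set $\|u\|_{X^1}=\|u\|_X+\|\nabla_xu\|_X$, and define $Y^1$ in the same way. Taking difference quotients, we see that $\|\nabla_xu^*\|_{L^2_x}\lesssim\|(\nabla_xu)^*\|_{L^2_x}$, and likewise for $S_*$. Lemma \ref{line} therefore gives $\|u\|_Z\lesssim\|u\|_{X^1}$.

We shall repeatedly use $d\hat p=(p^0)^{-5}dp$. In polar coordinates centered at $\hat q$, this gives, for $\zeta\ge0$ homogeneous of degree zero,
\begin{equation}\label{polar}
\int\frac{\zeta(\hat p-\hat q)}{|\hat p-\hat q|^\gamma}\frac{dp}{(p^0)^5}\lesssim\int_{\mathbb S^2}\zeta\,d\omega\qquad(0\le\gamma\le2).
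\end{equation}

\begin{lemma}\label{gain}
We have
\begin{equation}\label{K}
\|Ku\|_Y\le\|(p^0)^{3/4}(Ku)^\sharp\|_{L^2_{t,x,p}}\lesssim\|u^\sharp\|_{L^r_pL^2_{t,x}}\le\|u\|_X,
\end{equation}
and the same holds for $\Pi$. Each monomial of $\Gamma$, viewed as a multilinear map, is bounded into $Y$ when any one argument is measured in $X$ and the others in $Z$. In particular,
\[
\|\Gamma(u)\|_{Y^1}\lesssim\|u\|_{X^1}^2+\|u\|_{X^1}^3 .
\]
\end{lemma}
\begin{proof}
Every monomial in \eqref{Gam} contains $F_3F_4$ or $m_1F_2$. Uniformly in $t$, we have $mW\lesssim e^{-\kappa p^0}$ and
\[
\frac{W_1}{W_3W_4}\le e^{-b_1p_2^0-\frac12\sqrt{\min(p_3^0,p_4^0)}},\qquad\frac{W_1m_1}{W_2}\lesssim e^{-\kappa P}.
\]
Let $S$ be a monomial whose arguments $u^{(k)}$ occupy the positions $k\in I\subset\{2,3,4\}$. It follows that
\[
|S^\sharp|\lesssim e^{-(|I|-1)\lambda t}\int e^{-\kappa\sqrt E}\prod_{k\in I}|u^{(k)\sharp}(t,x+t(\hat p_1-\hat p_k),p_k)|\prod_{k\in\{2,3,4\}\setminus I}e^{-\kappa p_k^0}\,d\Sigma_1 .
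\]
If $|I|=1$, Minkowski's inequality, duality and \eqref{four} give \eqref{K}. The bound for $\Pi$ follows from H\"older's inequality.

Let $|I|\ge2$. Put $h_k=u^{(k)*}$ for $k\in I$, and $h_k=e^{-\kappa p^0}$ otherwise. Let $i$ be the position measured in $X$, and put
\[
A_i(p)=\|h_i(\cdot,p)\|_2,\qquad A_k(p)=[h_k(\cdot,p)]_1,\quad\zeta_k(p,\omega)=\frac{\cM_1(h_k(\cdot,p))(\omega)}{A_k(p)}\quad(k\ne i).
\]
For each collision we can name the two other positions $j,l$ so that each of the pairs $\{1,j\}$, $\{i,l\}$ contains a particle of energy at most $E$. Then Lemma \ref{geom} gives
\[
|\hat p_1-\hat p_j|^{-1/2}|\hat p_i-\hat p_l|^{-1/2}\lesssim E^3/\sigma .
\]
Note that $S_*\le\|S^\sharp\|_{L^1_t}$. By Lemma \ref{tri} and duality, $\|S\|_Y$ is bounded by two integrals of the form
\[
\int P^{3/4}e^{-\kappa\sqrt E}\prod_{k=1}^4A_k(p_k)\ \zeta_j(p_j,\hat p_1-\hat p_j)\,\zeta_l(p_l,\hat p_i-\hat p_l)\,d\tS,\qquad\|A_1\|_2=1 .
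\]
Lemma \ref{geom}(3) shows that $\int P^{-10}d\tS_{kk'}\lesssim|\hat p_k-\hat p_{k'}|^{-1}$ for all $k\ne k'$. By \eqref{polar} and the definition of $[\,\cdot\,]_1$,
\[
\int P^{-20}(\zeta_j^{2n}+\zeta_l^{2n})\,d\tS\le C_n\qquad(n\ge1).
\]
Choose $n$ so large that $r/n'\ge r_0$ and $(3/4+20/n)n'\le7/8$, where $n'$ is the conjugate exponent. H\"older's inequality, followed by \eqref{four} for the functions $A_k^{n'}$, bounds the integral by $C\|A_2\|_r\|A_3\|_r\|A_4\|_r$. The last assertion follows from the Leibniz rule, measuring the differentiated argument in $X$.
\end{proof}

\subsection{Estimates of $\Lambda$}
Define
\[
z_v(x,p)=\big\|Z_{\hat p-\hat q}(v^*(\cdot,q))(x)\big\|_{L^r_q},\qquad\bar z_v(p)=\big\|\cM_1(v^*(\cdot,q))(\hat p-\hat q)\big\|_{L^r_q}.
\]
By Lemma \ref{line}(2), $z_v\lesssim\bar z_v$.

\begin{lemma}\label{loss}
\begin{enumerate}
\item Along the characteristic $(t,x+t\hat p,p)$,
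\[
\int_0^\infty e^{\lambda t}|\Lambda_1(v)|^2dt\lesssim p^0z_v^2,\qquad\int_0^\infty|\Lambda_2(v,v')|\,dt\lesssim z_vz_{v'} .
\]
\item For almost every $p$,
\[
\|(f\Lambda_1(d))_*\|_{L^2_x}+\|(f\Lambda_2(d,v))_*\|_{L^2_x}\lesssim\sqrt{p^0}\,(1+\bar z_v)\,[f^*(\cdot,p)]_1\|d\|_X .
\]
\item Let $A>0$. If $\|v\|_Z$ is small, depending on $A$, then $\int e^{A\bar z_v^2}(p^0)^{-5}dp\lesssim1$. If $\|v\|_{X^1}$ is small, depending on $A$, then $\sup_p\int e^{Az_v^2}dx\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|v(t,x+t\hat p,q)|\le e^{-\lambda t}e^{-b_1q^0-\sqrt{q^0}}v^*(x+t(\hat p-\hat q),q)$. Also, by Lemma \ref{geom},
\begin{equation}\label{vel}
|\hat p_1-\hat p_i|^{-1/2}|\hat p_1-\hat p_j|^{-1/2}d\Sigma_1\lesssim(p_i^0p_j^0)^{3/2}d\tS_1 .
\end{equation}

(1) By \eqref{polar}, $e^{-b_1q^0}|\hat p-\hat q|^{-1/2}$ is bounded in $L^{r'}_q$ uniformly in $p$. The first bound follows from this, \eqref{Lam1} and Minkowski's inequality. The second follows from the Cauchy--Schwarz inequality in $t$, \eqref{vel} and \eqref{two}.

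(2) Put $\zeta=\cM_1(f^*(\cdot,p))$. Consider a term of $\Lambda_2$ with $d$ at position $i$ and $v$ at position $j$. Apply Lemma \ref{tri} with $h_l=f^*(\cdot,p)$ and $V_l=V_1=\hat p$. Then use \eqref{vel} and \eqref{two} with $r_i=r_0$ and $r_j=r$. The result is
\[
\lesssim\big\|e^{-\kappa q^0}\zeta(\hat p-\hat q)\|d^*(\cdot,q)\|_2\big\|_{L^{r_0}_q}\,\bar z_v\lesssim[f^*(\cdot,p)]_1\|d\|_X\,\bar z_v ,
\]
by H\"older's inequality and \eqref{polar}, since $r>r_0$. For $\Lambda_1$ we use \eqref{Lam1} and Lemma \ref{tri} with $h_j=1$ and $|V_1-V_j|=1$. This gives the bound
\[
\sqrt{p^0}\int e^{-b_1q^0}\frac{\zeta(\hat p-\hat q)}{|\hat p-\hat q|^{1/2}}\|d^*(\cdot,q)\|_2\,dq ,
\]
and we conclude by H\"older's inequality and \eqref{polar}.

(3) For $n\ge2$, Minkowski's inequality, \eqref{polar} and Lemma \ref{line} give
\[
\|\bar z_v\|_{L^n(d\hat p)}\lesssim\sqrt n\,\|v\|_Z,\qquad\|z_v(\cdot,p)\|_{L^n_x}\lesssim\sqrt n\,\|v\|_{X^1}.
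\]
It remains to expand the exponential.
\end{proof}

Let $u=\cU_v(u_0,S)$ be the solution of
\[
(\partial_t+\hat p\cdot\nabla_x+\nu+\Lambda(v))u=S,\qquad u(0)=u_0,
\]
given by Duhamel's formula along characteristics.

\begin{proposition}\label{prop}
For $v\in X^1$, the function $u=\cU_v(u_0,S)$ satisfies
\begin{equation}\label{point}
u^*\lesssim e^{Cz_v^2}\big(W(0,p)|u_0|+S_*\big).
\end{equation}
There is $\delta_0>0$ such that, for $\|v\|_{X^1}<\delta_0$,
\begin{equation}\label{U}
\|u\|_{X^1}+\|u^*\|_{L^2_{x,p}}\lesssim\|u_0\|_{1,b}+\|S\|_{Y^1},
\end{equation}
and $u$ depends holomorphically on $(v,u_0,S)$ in these norms.
\end{proposition}
\begin{proof}
Let $\beta(t)=\lambda(b_2-b_1)e^{-\lambda t}$. Along a characteristic,
\[
\partial_tu^\sharp+\big(\nu-\lambda+\beta p^0+\Lambda(v)\big)u^\sharp=S^\sharp .
\]
We have $\nu-\lambda\ge\lambda$ and $|\Lambda_1|\le\beta p^0+|\Lambda_1|^2/(\beta p^0)$. By Lemma \ref{loss}(1), the propagator from time $t'$ to time $t$ has modulus at most $e^{Cz_v^2-\lambda(t-t')}$. Young's inequality for sequences gives \eqref{point}.

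Put $h=W(0,p)|u_0|+S_*$ and
\[
A(p)=W(0,p)\|u_0\|_{H^1_x}+\|S_*\|_{L^2_x}+\|(\nabla_xS)_*\|_{L^2_x}.
\]
Then $\|h\|_{H^1_x}\lesssim A$, and $\|(p^0)^{3/4}A\|_2$ is bounded by the right side of \eqref{U}. By \eqref{point}, Lemma \ref{loss}(3) and Lemma \ref{line},
\[
\|u^*\|_{L^2_x}\lesssim\|e^{Cz_v^2}\|_{L^3_x}\|h\|_{L^6_x}\lesssim A,\qquad[u^*(\cdot,p)]_1\lesssim e^{C\bar z_v^2}A .
\]
For almost every $p$ the propagator is bounded in $x$, and the chain rule gives
\[
\nabla_xu=\cU_v\big(\nabla_xu_0,\ \nabla_xS-u\Lambda_1(\nabla_xv)-2u\Lambda_2(\nabla_xv,v)\big).
\]
Hence \eqref{point} and Lemma \ref{loss}(2) yield
\[
\|u^*\|_{L^2_x}+\|(\nabla_xu)^*\|_{L^2_x}\lesssim\sqrt{p^0}\,e^{C\bar z_v^2}A .
\]
Let $1/n=1/r-1/2$, so that $n>20$. By Lemma \ref{loss}(3), $\|(p^0)^{-1/4}e^{C\bar z_v^2}\|_{L^n_p}\lesssim1$ if $\delta_0$ is small. H\"older's inequality proves \eqref{U}.

On complex lines in $(v,u_0,S)$, Duhamel's formula is holomorphic pointwise. Cauchy's formula and the local bound \eqref{U} show that it is holomorphic in norm.
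\end{proof}

\section{Uniqueness and positivity}\label{sec:uniq}
No smallness is assumed in this section. A \emph{cone} is a set $\{(t,x):0\le t\le T,\ \operatorname{dist}(x,x_0)<\rho-t\}$, where $\rho=\infty$ is allowed. A backward characteristic that starts in a cone stays in it.

\begin{lemma}\label{gron}
Let $u,v\in\mathcal X_T$ and
\[
S=K(u-v)+\Gamma(u)-\Gamma(v)-u\big(\Lambda(u)-\Lambda(v)\big).
\]
If $|u-v|\le|\cU_v(0,S)|$ in a cone, then $u=v$ in that cone.
\end{lemma}
\begin{proof}
Extend $u$ and $v$ by zero for $t>T$. After decreasing $\kappa$ and $\tilde r$, we may use the same parameters for both in the definition of $\mathcal X_T$. We apply Section \ref{sec:est} with $b_2<\kappa$ and $r_0<r<\tilde r$. By Lemma \ref{line} and dominated convergence,
\[
o_\eta=\big\|(p^0)^{3/4}([u^*]_\eta+[v^*]_\eta)\big\|_{L^r_p\cap L^{\tilde r}_p}\longrightarrow0\qquad(\eta\to0).
\]
Suppose that $u=v$ in the cone up to time $t_0$. Let $d$ be the restriction of $u-v$ to the part of the cone where $t_0\le t\le t_0+\eta$. The collision terms are local in $(t,x)$, so only times in this interval enter Duhamel's formula for $d$. In the proofs of Section \ref{sec:est} we may therefore replace $\cM_1$ by $\cM_\eta$. Moreover $\|d^\sharp\|_{L^2_t}\le\sqrt\eta\,d^*$.

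Let $S'$ be the corresponding restriction of $K(u-v)+\Gamma(u)-\Gamma(v)$. For small $\eta$, Lemma \ref{gain} gives $\|S'\|_Y\lesssim(\sqrt\eta+o_\eta)\|d\|_X$. By \eqref{point} and Lemma \ref{loss}(2),
\[
\|d^*\|_{L^2_x}\lesssim e^{C(\bar z_u^2+\bar z_v^2)}\Big(\|S'_*\|_{L^2_x}+\sqrt{p^0}\,[u^*]_\eta\|d\|_X\Big),
\]
where $\bar z$ is now formed with $\cM_\eta$. Lemma \ref{loss}(3) and H\"older's inequality give $\|d\|_X\lesssim(\sqrt\eta+o_\eta)\|d\|_X$. Hence $d=0$ for some $\eta>0$ independent of $t_0$. Finitely many steps reach the time $T$.
\end{proof}

\begin{proposition}\label{uniq}
\begin{enumerate}
\item Two solutions whose data agree on the base of a cone agree in that cone.
\item A solution with admissible data is admissible at all times.
\end{enumerate}
\end{proposition}
\begin{proof}
If $u$ and $v$ solve \eqref{pert}, then $u-v=\cU_v(u_0-v_0,S)$. Lemma \ref{gron} gives (1).

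For (2), let $J=[0,\infty)$ for bosons and $J=[0,1]$ for fermions. Let $m+v$ be the point of $J$ nearest to $F=m+u$. Then $|v|\le|u|$ and $|\nabla_xv|\le|\nabla_xu|$, so $v\in\mathcal X_T$. The function $G=m+\cU_v(u_0,Kv+\Gamma(v))$ solves
\[
(\partial_t+\hat p\cdot\nabla_x)G=\mathcal G(m+v)(1+\tau G)-\mathcal R(m+v)G,\qquad G(0)=F_0 .
\]
Both coefficients are nonnegative and integrable along almost every characteristic. Thus $G$ takes values in $J$, and $|u-v|\le|F-G|=|\cU_v(0,S)|$. By Lemma \ref{gron}, $u=v$.

Finally, every monomial of $Q$ contains $F_1F_2$ or $F_3F_4$, and so carries a factor $e^{-\kappa P}$. By \eqref{four} and $H^1_x\subset L^3_x$, it is absolutely integrable against $P\,d\Sigma\,dxdt$. The symmetries of $\Sigma$ then give
\begin{equation}\label{cons}
\int Q(F)\,(1,p,p^0)\,dp=0\qquad\text{for every }F\in m+\mathcal X_T .
\end{equation}
Hence \eqref{mom} is propagated.
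\end{proof}

\section{Global existence}\label{sec:glob}
Put $\cS=\cU_0(0,\cdot)$ and $\widetilde K=K-\Pi$. We first transfer Lemma \ref{decay} to the space $X^1$, using the splitting method of Gualdani, Mischler and Mouhot \cite{GMM}.

\begin{lemma}\label{inverse}
The operator $I-\cS\widetilde K$ has a bounded right inverse $\mathcal J$ on $X^1$ that commutes with translations in $x$.
\end{lemma}
\begin{proof}
All operators below commute with translations, so it suffices to work in $X$. Let $K'=\mathbf 1_{|p|>R}K$ and $K''=\widetilde K-K'$. By \eqref{K}, \eqref{point} and H\"older's inequality,
\[
\|\cS K'\|_{X\to X}\lesssim\|(p^0)^{-3/4}\|_{L^n(|p|>R)},\qquad\frac1n=\frac1r-\frac12 .
\]
Fix $R$ so that this norm is at most $1/2$. Given $f\in X$, let $u'=(I-\cS K')^{-1}f$, and let $u''$ solve
\[
(\partial_t+\hat p\cdot\nabla_x+L+\Pi)u''=K''u',\qquad u''(0)=0 .
\]
Since $K''=\mathbf 1_{|p|\le R}K-\Pi$, we have $\|e^{\lambda t}K''u'\|_{L^2_tH}\lesssim\|f\|_X$. Using $b_2<a/2$ and Lemma \ref{decay}, we obtain
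\[
\|(u'')^\sharp\|_{L^r_pL^2_{t,x}}\lesssim\|e^{\lambda t}u''\|_{L^2_tH}\lesssim\|f\|_X .
\]
Now $u''=\cS(\widetilde Ku''+K''u')$, so \eqref{K} and \eqref{point} give $\|u''\|_X\lesssim\|f\|_X$. The function $\mathcal Jf=u'+u''$ satisfies $(I-\cS\widetilde K)\mathcal Jf=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For complex $u_0$ and $\|v\|_{X^1}<\delta_0\le1$, define
\[
\Phi(u_0,v)=\mathcal J\Big[\cU_v\big(u_0,\Gamma(v)\big)+(\cU_v-\cU_0)(0,\widetilde Kv)\Big].
\]
This map is holomorphic. By Proposition \ref{prop} and the Schwarz lemma, $\cU_v-\cU_0$ satisfies \eqref{U} with an additional factor $\|v\|_{X^1}$. Together with Lemma \ref{gain}, this gives
\[
\|\Phi(u_0,v)\|_{X^1}\le C\big(\|u_0\|_{1,b}+\|v\|_{X^1}^2\big).
\]
Take $\varrho$ small and $\|u_0\|_{1,b}<\varrho^2$. Cauchy's estimate in the ball of radius $2\varrho$ shows that $\Phi(u_0,\cdot)$ is a contraction of the ball $\|v\|_{X^1}\le\varrho$, uniformly in $u_0$. Its fixed point $u$ is a uniform limit of holomorphic functions of $u_0$, and $\|u\|_{X^1}\lesssim\|u_0\|_{1,b}$. Applying $I-\cS\widetilde K$ to $u=\Phi(u_0,u)$, we find
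\begin{equation}\label{fix}
u=\cU_u\big(u_0,\widetilde Ku+\Gamma(u)\big).
\end{equation}
By Proposition \ref{prop}, the map $u_0\mapsto u$ is also holomorphic for the norm $\|u\|_{X^1}+\|u^*\|_{L^2_{x,p}}$, and this norm is $\lesssim\|u_0\|_{1,b}$. It dominates $\sup_te^{\lambda t}\tn{u(t)}$. We put $\delta=\varrho^2/2$. Then (2) holds, and Cauchy's estimate gives (3).

Identity \eqref{fix} says that $F=m+u$ solves $(\partial_t+\hat p\cdot\nabla_x)F=Q(F)-\Pi u$. If $F_0$ is admissible, then $u$ is real, and \eqref{cons} gives $\frac d{dt}\Pi u=-\Pi u$ with $\Pi u_0=0$. Thus $\Pi u=0$, and $F$ is a global solution of \eqref{eq}. Uniqueness and (1) follow from Proposition \ref{uniq}.

If $\|u_0\|_{N,b}<\infty$, then $y\mapsto u_0(\cdot+y)$ is of class $C^{N-1}$ for the norm $\|\cdot\|_{1,b}$. The solution map is smooth and commutes with translations. Hence $y\mapsto u(\cdot+y)$ is of class $C^{N-1}$ for the norm above. Differentiating at $y=0$ proves (4).
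\end{proof}

\section{Optimality for bosons}\label{sec:opt}
In this section $\tau=1$. We fix a smooth radial function $0\le\psi\le1$ on $\R^3$ that equals $1$ on the ball of radius $3$ and vanishes outside the ball of radius $4$.

\subsection{Condensation}
We first consider radial solutions that do not depend on the position. In this subsection $x,y,z,e$ denote kinetic energies. Put $n(\eps)=4\pi p^0|p|$, so that $dp=n(\eps)d\eps$ on radial functions.

\begin{lemma}\label{mono}
On the set $0<x<y$, $e\ge x$, the image of $\Sigma$ under $(\eps_1,\eps_3,\eps_4)=(x,y,e)$ has density $n(x)n(y)\mathcal A(x,y,e)$, where $\mathcal A$ is the average over the directions of $p_1,p_3$ of
\[
\frac2{p_1^0p_3^0|p_3-p_1|}\int_0^{2\pi}s\sigma\,d\phi .
\]
The function $\mathcal A$ is nondecreasing in $e$. If $2x\le y<z\le1$ and $d=y-x$, then
\[
\mathcal A(x,y,z)-\mathcal A(x,y,z-d)\gtrsim y^2/z^2 .
\]
\end{lemma}
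\begin{proof}
Fix $p_1,p_3$, and put $\Delta=p_3-p_1$, $d=y-x$ and $\gamma=\bar g^2/|\Delta|^2=1-d^2/|\Delta|^2$. The mass shell condition for $p_2$ reads $p_4\cdot\Delta=p_4^0d-\bar g^2/2$. It is satisfied by $p_4=p_1$. The distance $\varrho(e)$ from $p_4$ to the axis $\R\Delta$ is therefore given by
\[
\varrho(e)^2=\gamma\,U(e)^2-1-\bar g^2/4,\qquad U(e)=1+e+d/2 .
\]
So every $e\ge x$ occurs, and the formula for the density follows from Lemma \ref{geom}(3). Measuring $\phi$ from $p_1$, we compute
\[
\tilde g^2=\varrho(e)^2+\varrho(x)^2-2\varrho(e)\varrho(x)\cos\phi-\gamma(e-x)^2,\qquad\partial_e\tilde g^2=2\gamma\Big(U(x)-\frac{U(e)\varrho(x)}{\varrho(e)}\cos\phi\Big).
\]
Since $\varrho/U$ is increasing, $\partial_e\tilde g^2\ge0$. Moreover $\partial_e\tilde g^2\ge2\gamma$ when $\cos\phi\le0$. Finally, $s\sigma=2\bar g(4+g^2)\tilde g/g$ with $g^2=\bar g^2+\tilde g^2$, so that
\[
\partial(s\sigma)/\partial\tilde g^2\ge4\bar g^3/g^4 .
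\]
This proves monotonicity. If $2x\le y<z\le1$ and $e\le z$, then $\gamma\gtrsim1$, $\bar g^2\gtrsim y$ and $g^2\lesssim z$. Thus $\partial_e\mathcal A\gtrsim y/z^2$ on $[z-d,z]$, and $d\ge y/2$.
\end{proof}

The next proof adapts two ideas from the Newtonian theory. The first is the sign of the cubic term on convex test functions \cite{Lu,EV,CL}. The second is the use of exponential growth of the mass below a populated shell, at successive scales, as in \cite{LL}.

\begin{lemma}\label{cond}
Let $G(t,p)\ge0$ be a radial solution on $[0,T]$. Suppose that $G(0)\ge A$ for $\eps\le1$ and that $\int p^0G(0)\,dp\le C_0A$. If $A$ is large, then $T\le C_1A^{-2}$. The lower bound on $A$ and the constant $C_1$ depend only on $C_0$.
\end{lemma}
\begin{proof}
It suffices to treat $T\le1/A$. Let $\mu_t=G(t)n(\eps)d\eps$. For $R\le1$, let $\varphi(\eps)=(1-\eps/R)_+$. The symmetries of $\Sigma$ give
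\[
\frac d{dt}\int\varphi\,d\mu_t=\int G_1G_2\big(\tfrac12+G_3\big)(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\,d\Sigma .
\]
By conservation of energy, the quadratic part is at least $-C_2A\int\varphi\,d\mu_t$.

In the cubic part, order $\eps_1,\eps_2,\eps_3$ as $x<y<z$, and put $d=y-x$. The case $\eps_3=z$ contributes a nonnegative amount, by convexity. Write $\mathcal A_+=\mathcal A(x,y,z)$ and $\mathcal A_-=\mathcal A(x,y,z-d)$. The case $\eps_3=y$ has weight $\mathcal A_-$. The case $\eps_3=x$ has weight $\mathcal A_+$, as we see by reversing the collision. Together they contribute the integral against $d\mu_t(x)d\mu_t(y)d\mu_t(z)$ of
\[
\frac2{n(z)}\Big\{(\mathcal A_+-\mathcal A_-)\big[\varphi(x)-\varphi(y)+\varphi(z+d)-\varphi(z)\big]+\mathcal A_-\big[\varphi(z+d)+\varphi(z-d)-2\varphi(z)\big]\Big\}.
\]
Both brackets are nonnegative, and the first equals $\varphi(x)$ when $y\ge R$.

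Put $\tilde\mu_t=e^{C_2At}\mu_t$ and $I_R(t)=\int\varphi\,d\tilde\mu_t$. By Lemma \ref{mono}, $I_R$ is nondecreasing, and
\begin{equation}\label{grow}
I_R'\gtrsim y_0^2z_0^{-5/2}\,\tilde\mu_t([y_0,z_0])^2\,I_R\qquad\text{if }2R\le y_0<z_0\le1 .
\end{equation}
Let $N_0=I_1(0)$, which is comparable to $A$. Note that $I_R(0)\gtrsim N_0R^{3/2}$. Define
\[
R_j=2^{-j},\qquad\delta_j=\frac1{10(j+1)^2},\qquad N_{j+1}=N_j-3\delta_jN_0 .
\]
Then $N_j\ge N_0/2$ for all $j$. Put $t_0=0$, and suppose that $I_{R_j}(t_j)\ge N_j$. For $t\ge t_j$ we have $\tilde\mu_t([0,R_j])\ge N_j$. If $\tilde\mu_t([\delta_jR_j,R_j])\le\delta_jN_0$, then
\[
I_{R_{j+1}}(t)\ge(1-2\delta_j)(N_j-\delta_jN_0)\ge N_{j+1}.
\]
Take $R=\delta_jR_j/2$. As long as $I_{R_{j+1}}(t)<N_{j+1}$, we therefore have $I_R\le N_0$ and, by \eqref{grow},
\[
(\log I_R)'\gtrsim\delta_j^4R_j^{-1/2}N_0^2 .
\]
Since $\log(N_0/I_R(0))\lesssim1+j$, this lasts for a time $\lesssim(1+j)^92^{-j/2}A^{-2}$. These times have a sum at most $C_1A^{-2}$. If $T>C_1A^{-2}$, the induction gives $\tilde\mu_T([0,R_j])\ge N_0/2$ for every $j$. This contradicts $G(T)\in L^1$.
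\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Here $x$ denotes the position again. Let $\psi_\ell=O(\ell^3)$ be the average of $\psi(x/\ell)$ over $\T^3$, and put
\[
F_0=m+2A\big(\psi(x/\ell)-\psi_\ell\big)\psi(p),\qquad A=(2C_1/\ell)^{1/2},
\]
where $C_1$ corresponds to $C_0=1+2\int p^0\psi\,dp$. For small $\ell$ these data are admissible, and $\|F_0-m\|_{N,b}\lesssim A\ell^{3/2-N}\lesssim\ell^{1-N}$.

Suppose that $F$ is a solution on $[0,\ell]$. It is nonnegative by Proposition \ref{uniq}. For $|y|<\ell$, the data of $F$ and of $F(t,x+y,p)$ agree on $|x|<2\ell$, so these solutions agree for $|x|<2\ell-t$. Consequently $F=G(t,p)$ for $|x|<\ell$ and $t\le\ell$.

The function $G$, extended as a constant in $x$, is a solution on $[0,\ell]$. Indeed, $G-m\in\mathcal X_\ell$, because a characteristic starting in $|x|<\ell/2$ remains in $|x|<\ell$ for a time $\ell/2$. Since $G(0)$ is radial, uniqueness shows that $G$ is radial. Lemma \ref{cond} now gives $\ell\le C_1A^{-2}=\ell/2$, a contradiction.
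\end{proof}

\subsection{Failure of the estimate for $r=2$}
We use a family of tubes through one point, as in the examples of Chen and Holmer \cite{CH}. A logarithmic profile makes it small in $H^1_x$, and the Bose factor turns it into a source of growth. Put
\[
\lin f=\Big\|\sup_\omega\cM_1(f^*(\cdot,q))(\omega)\Big\|_{L^r_q},
\]
so that $\bar z_f(p)\le\lin f$ for all $p$.

\begin{lemma}\label{log}
For $0<\rho<1/2$ we have $\lin f\lesssim|\log\rho|^{1/2}\big(\|f\|_{X^1}+\rho\|\nabla_xf\|_{X^1}\big)$.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality in \eqref{planch} gives
\[
\cM_1h\lesssim|\log\rho|^{1/2}(\|h\|_{H^1}+\rho\|h\|_{H^2}),\qquad\cM_1h\lesssim\|h\|_2^{1/2}\|h\|_{H^2}^{1/2}.
\]
Since the heat kernel is positive,
\[
f^*\le e^{\rho^2\Delta_x}f^*+\int_0^{\rho^2}e^{t\Delta_x}(\Delta_xf)^*\,dt .
\]
Apply the first bound to the first term. By the second bound, the integrand contributes $\lesssim t^{-1/2}\|(\Delta_xf)^*\|_{L^2_x}$.
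\end{proof}

\begin{proof}[Proof of Theorem \ref{infl}]
\textbf{(1) The data.} Let $0\le\chi\le1$ be smooth and radial, supported in $1\le\eps\le1+\eta$, and equal to $1$ on the middle third of this interval. Put $\chi^t=e^{-\nu t}\chi$ for $0\le t\le1$, and let $\eps_1\le\eta$.

On the support of $\chi_3\chi_4$ we have $\sigma\gtrsim1$. As in the proof of Lemma \ref{mono}, all such energies occur, so $\int\chi^t_3\chi^t_4\,d\Sigma_1\gtrsim\eta^2$. On the support of $\chi_2\chi_3$ we have $\eps_4\le2\eta$. Hence $\sigma\le2|p_1-p_4|\lesssim\sqrt\eta$ there, and $\int\chi^t_2\chi^t_3\,d\Sigma_1\lesssim\eta^{5/2}$. By \eqref{Lam}, we can fix $\eta$ so that
\begin{equation}\label{sign}
\Lambda_2(\chi^t,\chi^t)(p)\le-\kappa_0<0\qquad(\eps(p)\le\eta,\ 0\le t\le1).
\end{equation}

We choose $A$ large, then $T$ small, and finally let $\ell\to0$ with $\ell<T$. Put $\rho=T\ell$ and $\alpha=|\log\ell|^{-1/2}$. A truncated and smoothed logarithm provides a radial function $0\le\gamma\le1$ on $\R^2$, equal to $1$ for $|y|\le\ell$, with $\|\gamma\|_{H^1}+\ell\|\gamma\|_{H^2}\lesssim\alpha$. Define
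\[
B=\frac A{\sqrt T}\,\chi(p)\,\psi\Big(\frac xT\Big)\,\gamma\Big(\frac{\operatorname{dist}(x,\R p)}T\Big),\qquad\varphi=\frac\alpha{\rho^2}\,\psi\Big(\frac{8x}\rho\Big)\psi\Big(\frac{8p}\rho\Big).
\]
Let $u_0$ be $B+\varphi$ minus its average in $x$. This average is $O(A\alpha)$ and has bounded support in $p$. So $m+u_0$ is admissible for small $\ell$, and by scaling
\[
\|u_0\|_{1,b}+\rho\|u_0\|_{2,b}\lesssim A\alpha .
\]

\textbf{(2) Comparison with the free flow.} From now on all functions are restricted to $0\le t\le T$. Let $u$ be the solution, and put $S=\widetilde Ku+\Gamma(u)$. By \eqref{fix},
\[
f:=u-\cU_0(u_0,0)=(\cU_u-\cU_0)(u_0,0)+\cU_u(0,S).
\]
For all small complex data, Lemma \ref{gain} and Proposition \ref{prop} give
\begin{equation}\label{rem}
\|f\|_{X^1}+\|S\|_{Y^1}\lesssim\big(\sqrt T+\|u_0\|_{1,b}\big)\|u_0\|_{1,b}.
\end{equation}
By Cauchy's estimate, the derivative of $u_0\mapsto f$ has norm $\lesssim\sqrt T+\|u_0\|_{1,b}$. It maps $\partial_{x_j}u_0$ to $\partial_{x_j}f$. For our data, Lemma \ref{log} therefore gives $\lin f\lesssim A(\sqrt T+A\alpha)$.

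Let $v=\cU_0(B,0)$. The sizes and supports of $B$ and $\varphi$ show directly that $\lin v\lesssim A$ and $\lin{\cU_0(u_0,0)-v}\lesssim A\alpha$. Thus, for small $T$ and $\ell$,
\begin{equation}\label{close}
\lin{u-v}\lesssim A(\sqrt T+A\alpha),\qquad\lin u\lesssim A .
\end{equation}

\textbf{(3) Growth.} Let $\Omega=\{|x|\le\rho/2,\ |p|\le\rho/2\}$. For $(x,p)\in\Omega$ and $t\le T$, the point $x+t\hat p-t\hat q$ lies within distance $\rho$ of $\R q$ and within distance $2T$ of the origin. Hence
\[
v(t,x+t\hat p,q)=AT^{-1/2}\chi^t(q).
\]
By \eqref{sign}, \eqref{Lam1}, \eqref{close} and Lemma \ref{loss}(1), along these characteristics
\[
\int_0^T(\nu+\Lambda(u))\,dt\le-\kappa_0A^2+CA^2(\sqrt T+A\alpha)\le-\tfrac12\kappa_0A^2 .
\]
Moreover $\|\mathbf 1_\Omega u_0\|_{L^2_pL^6_x}\gtrsim\alpha$. We estimate the source term in \eqref{fix} by \eqref{point}, \eqref{close}, \eqref{rem} and $H^1_x\subset L^6_x$. This gives
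\[
\|\mathbf 1_{|p|\le1}u(T)\|_{L^2_pL^6_x}\ge\Big(\kappa e^{\kappa_0A^2/2}-Ce^{CA^2}A(\sqrt T+A\alpha)\Big)\alpha\gtrsim e^{\kappa_0A^2/2}\alpha ,
\]
once $T$ and $\ell$ are small in terms of $A$. On the other hand, $\|u(T)\|_{L^2_{x,p}}\lesssim A\alpha$ by Theorem \ref{main}. By the Sobolev inequality, the quotient in Theorem \ref{infl} is $\gtrsim A^{-1}e^{\kappa_0A^2/2}$ for large $A$. We let $A\to\infty$, with $T\to0$ and $A\alpha\to0$ sufficiently fast.
\end{proof}

\end{document}
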